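\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{{\mathbb E}\,}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\V{{\mathcal V}}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}

\title[Variation along sets of times]{On the variation of random walks and Brownian motion along sets of times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the largest set of times along which a simple random walk has a prescribed variation. For $\sqrt n\le v\le n/2$, the largest subset of the first $n$ times on which the variation is at most $v$ has expected cardinality of order $v(\log (n/v))^{3/2}$. The longest weakly increasing subsequence has length of order $\sqrt n(\log n)^{3/2}$. This answers a question of Angel, Balka and Peres, and shows that their lower bound $\sqrt n\log n$ is not the true order. The upper bound extends to all centered walks with finite variance. For Brownian motion, the variation along a set controls its Hausdorff measure in the gauge $\d^{1/2}(\log 1/\d)^{-3/2}$, simultaneously for all sets.
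\end{abstract}

\maketitle

\section{Introduction and Main Results.}

Let $\Phi:\R_+\to\R_+$ be increasing with $\Phi(0)=0$. The $\Phi$-variation of a real function $f$ along a set $A\subseteq\R$ is
\[
\V_\Phi(f|_A)=\sup\Big\{\sum_{i=1}^k\Phi\big(|f(t_i)-f(t_{i-1})|\big):\ t_0<\dots<t_k\ \text{in } A\Big\}.
\]
We write $\V_p$ when $\Phi(t)=t^p$, and $\V=\V_1$ for Jordan's variation.

For $A=[0,1]$, much is known about the functions $\Phi$ that make the variation of a random path finite. Taylor \cite{Tay} found the optimal one, $t^2/\log\log(1/t)$, for Brownian motion $B$. Jain and Monrad \cite{JM} gave a sufficient condition for Gaussian processes. Basse-O'Connor and Weber \cite{BW} extended that condition to processes with exponential moments, and found the optimal function for Hermite processes.

When the variation along $[0,1]$ is infinite, one asks how large a set $A$ can be if the variation along $A$ is finite. This is the restriction problem, studied by Kahane and Katznelson \cite{KK} for deterministic functions. The set may depend on the whole path, so estimates for fixed sets do not apply. Balka and Peres \cite{BP} proved that, for $1\le p\le2$, almost surely every $A$ with $\V_p(B|_A)<\infty$ has Hausdorff dimension at most $p/2$, and that this is optimal. See \cite{ABMP} for Minkowski dimension and fractional Brownian motion. The zero set has dimension $1/2$ and no variation at all. So $p=1$ is critical: it is the exponent at which variation starts to buy sets larger than level sets.

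The critical case contains a well-known discrete problem. Let $S=(S_u)_{u\ge0}$ be the simple random walk on $\Z$, and let $L_n$ be the length of the longest weakly increasing subsequence of $S_0,\dots,S_{n-1}$. Angel, Balka and Peres \cite{ABP} proved that
\[
c\sqrt n\,\log n\le \E L_n\le n^{1/2+o(1)},
\]
the upper bound holding for all centered walks with finite variance. They asked whether $L_n\le\sqrt n(\log n)^a$ with high probability for some constant $a$. Simulations for walks with finite variance have been read as pointing to the order $\sqrt n\log n$; see \cite{Men}. To our knowledge, the above bounds were the best available.

We find the exact order in the critical case. The first result is an inequality between the cardinality of a set and the variation along it.

\begin{theorem}\label{t1}
There is a constant $C$ such that, for every $n\ge2$, with probability at least $1-Cn^{-2}$, every $A\subseteq\{0,\dots,n-1\}$ satisfies
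\begin{equation}\label{main}
\#A\le C\Big((\log n)^{3/2}\,\V(S|_A)+(\log n)^{3/4}\sqrt n\Big).
\end{equation}
\end{theorem}

The exponent $3/2$ is attained by monotone restrictions.

\begin{theorem}\label{t2}
There are constants $c,C>0$ such that, for all $n\ge2$,
\[
c\sqrt n\,(\log n)^{3/2}\le \E L_n\le C\sqrt n\,(\log n)^{3/2}.
\]
Moreover, for every $\eta\in(0,1)$,
\[
\liminf_{n\to\infty}\P\Big(\eta\le\frac{L_n}{\sqrt n(\log n)^{3/2}}\le\frac1\eta\Big)\ge1-C\eta .
\]
\end{theorem}

The two theorems determine the answer for every larger amount of variation. Put
\[
L_n(v)=\max\big\{\#A:\ A\subseteq\{0,\dots,n-1\},\ \V(S|_A)\le v\big\}.
\]

\begin{theorem}\label{t3}
There are constants $c,C>0$ such that, whenever $\sqrt n\le v\le n/2$,
\[
c\,v\Big(\log\frac nv\Big)^{3/2}\le\E L_n(v)\le C\,v\Big(\log\frac nv\Big)^{3/2}.
\]
\end{theorem}

We turn to Brownian motion. Let $N_\d(A)$ be the number of intervals $[j\d,(j+1)\d)$, $j\in\Z$, that meet $A$, and set
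\[
\psi(\d)=\d^{1/2}\big(\log(1/\d)\big)^{-3/2}.
\]

\begin{theorem}\label{t4}
\begin{enumerate}
\item There is a constant $C$ such that, almost surely, every $A\subseteq[0,1]$ satisfies
\[
\limsup_{\d\to0}\psi(\d)N_\d(A)\le C\,\V(B|_A).
\]
In particular, the Hausdorff measure of $A$ in the gauge $\psi$ is at most $C\,\V(B|_A)$.
\item Let $N^*_\d$ be the maximum of $N_\d(A)$ over the sets $A\subseteq[0,1]$ on which $B$ is nondecreasing. Then $\psi(\d)N_\d^*$ and its reciprocal are bounded in probability as $\d\to0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c1}
Let $X$ be a real random walk whose steps have mean zero and finite nonzero variance. With probability tending to one, \eqref{main} holds for all $A\subseteq\{0,\dots,n-1\}$ with $X$ in place of $S$, and with $C$ depending on the law of the steps. In particular, the length of the longest weakly increasing subsequence of $X$ is $O(\sqrt n(\log n)^{3/2})$ in probability.
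\end{corollary}

\begin{remark}
The lower bounds are proved only for the simple random walk and Brownian motion. In Theorem~\ref{t4}(2) the extremal set depends on $\d$, and we do not claim that a single set has positive Hausdorff measure in the gauge $\psi$.
\end{remark}

Next we describe the method and its sources. A set with small variation consists of visits of the walk to a curve of bounded variation. Suprema of local times over curves were studied by Bass and Burdzy \cite{BB} for H\"older curves. By Tanaka's formula, the number of visits is essentially a martingale indexed by the region below the curve. For noise spread uniformly over a square, the supremum over such regions across $K$ scales carries the factor $K^{3/4}$ of Leighton and Shor \cite{LS}; see also Talagrand \cite{Tal}. Here the noise lives on the graph of the walk, and its intensity along a curve is the very number of visits to be bounded. Informally, a curve with $\a$ visits per unit of variation must satisfy $\a\lesssim K^{3/4}\sqrt\a$, which gives $\a\lesssim K^{3/2}$.

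For the upper bound we approximate the curve by predictable chords, each run on its own occupation clock. Deviations from the chords are paid for by the excess in a triangle inequality, an idea familiar from \cite{LS} and from Jones \cite{Jo}. For the lower bound we improve a curve scale by scale, as in \cite{ABP} and \cite{LS}, with perturbations of size $\a^{2/3}$ at a place where the curve makes $\a$ visits per level.

Theorem~\ref{t1} is proved in Section~\ref{s2} and Theorem~\ref{t2} in Section~\ref{s3}. Section~\ref{s4} contains the remaining proofs.

\section{Proof of Theorem~\ref{t1}.}\label{s2}

\subsection{Preliminaries.}
Let $\beta\ge100$ be an absolute constant, fixed at the end of the proof, and put
\[
K=\log n,\qquad M=\beta K,\qquad \e=M^{-1/2},\qquad \l=M^{3/2}.
\]
We may assume that $n$ is large, so that $\e\le1/10$ and $M\le n$. In this section the constants in $\lesssim$ and $O(\cdot)$ do not depend on $\beta$ or $n$.

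For $f:\{0,\dots,n\}\to\Z$, let $V$ be its variation and $Z(f)=\#\{u<n:S_u=f(u)\}$. Extending $S|_A$ to a step function, we see that it suffices to prove, with probability at least $1-n^{-2}$,
\begin{equation}\label{goal}
Z(f)\lesssim\l V+\sqrt{\l n}\qquad\text{for all }f.
\end{equation}
We may assume that $V\le n$ and $Z(f)>0$, so that $|f|\le2n$.

Let $J$ be a set of $R$ consecutive integers. A \emph{sliding measure} in $J$ is a sequence $(\mu_u)$ of translates of one probability measure, all carried by the convex hull of $J$, the translation being monotone in $u$. With $\chi(x)=\max(-1,\min(1,x))$, put
\[
\hat\mu(x)=\int(1-|x-y|)_+\,\mu(dy),\qquad \check\mu(x)=\int\chi(x-y)\,\mu(dy),\qquad x\in\Z .
\]
If $\mu$ is carried by $\Z$, then $\hat\mu(x)=\mu(\{x\})$. We use the following form of Tanaka's formula.

\begin{lemma}\label{tanaka}
For two sliding measures $\mu,\nu$ in $J$ and $s\le t$,
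\[
\Big|\sum_{s\le u<t}(\hat\mu_u-\hat\nu_u)(S_u)+\sum_{s\le u<t}(\check\mu_u-\check\nu_u)(S_u)\,(S_{u+1}-S_u)\Big|\le4R .
\]
The function $\check\mu_u-\check\nu_u$ is bounded by $2$ and vanishes on $\Z\setminus J$.
\end{lemma}

\begin{proof}
Let $h_u(x)=\int|x-y|\,(\mu_u-\nu_u)(dy)$. Then
\[
h_u(x\pm1)-h_u(x)=(\hat\mu_u-\hat\nu_u)(x)\pm(\check\mu_u-\check\nu_u)(x).
\]
So the expression to be bounded is $\sum_u(h_u(S_{u+1})-h_u(S_u))$. Sum by parts, using $|h_u|\le R$ and $\sum_u\|h_{u+1}-h_u\|_\infty\le2R$. The last assertion is clear.
\end{proof}

When $\mu,\nu$ are adapted to the natural filtration $(\mathcal F_u)$, we call the second sum the \emph{martingale of the pair} $(\mu,\nu)$.

\subsection{The tree of blocks.}
A \emph{strip} of size $R\in\{2,4,8,\dots\}$ is a set of $R$ consecutive integers starting at a multiple of $R/2$. Its \emph{grid} consists of its points that are congruent to its minimum modulo $\max(1,\lfloor\e R\rfloor)$. A \emph{label} is a quadruple $(J,a,b,\hat q)$, where $J$ is a strip, $a$ and $b$ belong to its grid, and $\hat q$ belongs to the grid $\{(1+\e)^j:j\ge0\}$.

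A time interval $I=[s,t)$ with a label is a \emph{block}. Its clock, chord and score are
\[
q(u)=\#\{s\le v<u:S_v\in J\},\qquad g(u)=a+(b-a)\min\Big(1,\frac{q(u)}{\hat q}\Big),\qquad
D=\sum_{u\in I}(1-|S_u-g(u)|)_+ .
\]
Its cutting time $r$ is the first $u\ge s$ at which $q(u)\ge\lfloor\hat q/2\rfloor$ or $u=t$. Its halves are $I_1=[s,r)$ and $I_2=[r,t)$. Quantities attached to $I_i$ carry the index $i$.

We attach to $f$ a binary tree of blocks with root $[0,n)$. For a block put
\[
V_I=\sum_{u\in I}|f(u+1)-f(u)|,\quad y=f(t)-f(s),\quad Q=q(t),\quad d=Q/R,\quad \a=Q/R^2,
\]
where $R$ is the size of $J$. The strips will satisfy
\begin{equation}\label{adm}
f(s),\dots,f(t)\in J,\qquad V_I\le R,\qquad \a\le\l .
\end{equation}
Given the strip, $a$ and $b$ are $f(s)$ and $f(t)$ rounded down to its grid, and $\hat q$ is $Q$ rounded up to its grid. Thus $|a-f(s)|\le\e R$ and $|b-f(t)|\le\e R$.

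For the root, take a strip containing the range of $f$ whose size $R_0$ is the least power of two that is at least $\max(2V,\sqrt{n/\l},2)$. Then \eqref{adm} holds, and $\l R_0\lesssim\l V+\sqrt{\l n}$. There are $n^{O(1)}$ possible root labels.

A block is a \emph{leaf} if $Q\le1$, or if $R=2$ and $V_I=0$. In the second case $g=f$ on $I$. So for every leaf
\begin{equation}\label{leaf}
\#\{u\in I:S_u=f(u)\}\le D+1 .
\end{equation}
The other blocks are \emph{inner}, and their children are their two halves. The strip $J_i$ of $I_i$ is obtained from $J$ by at most two halvings, as follows. If the current size $R'$ is at least $\max(4,4V_{I_i})$, the current strip contains a strip of size $R'/2$ that contains the values of $f$ on $I_i$, right endpoint included. We pass to that strip if it satisfies \eqref{adm} for $I_i$. In all other cases we stop.

This preserves \eqref{adm}. If we stop before the second halving, then $R_i<4V_{I_i}$, or $R_i=2$, or $Q_i>\l R_i^2/4$. Hence, when $I_i$ is inner,
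\begin{equation}\label{size}
R_i\le R/4+4V_{I_i}+4d_i/\l .
\end{equation}
The number of visits to $J$ during each half differs from $Q/2$ by at most $\e Q/2+1$, and is at most $2Q/3$. So $Q_i\le2Q/3$, and the tree has $O(K)$ generations.

For an inner block we define
\begin{equation}\label{tau}
\rho=\sqrt M\,R,\qquad \tau=M^{1/8}R^{1/2}Q^{1/4}=\rho\,(\a/\l)^{1/4}\le\rho .
\end{equation}
From parent to child, $\tau$ is multiplied by at most $(2/3)^{1/4}$. Finally, let $\|\cdot\|$ be the $\ell^{3/2}$ norm on $\R^2$. The \emph{gain} and the \emph{excess} of an inner block are
\[
G=D_1+D_2-D,\qquad e=\|(D_1,\l y_1)\|+\|(D_2,\l y_2)\|-\|(D_1+D_2,\l y)\|\ge0 .
\]

\subsection{The probabilistic estimate.}
In this subsection we first forget $f$. Fix labels on a finite binary tree, the strip of each child being contained in that of its parent and at least a quarter of its size. These labels and the walk determine the blocks. Their endpoints are stopping times, and their clocks and chords are adapted.

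Consider a block with two children. On each half $I_i$, take the martingales of the pairs formed by the uniform measure on $J$ and one of the following sliding measures:
\begin{enumerate}
\item[(a)] the uniform measure on $J_i$;
\item[(b)] the Dirac mass at $g(u)$, or at $g_i(u)$;
\item[(c)] for each integer power of two $w\in[\e R,R]$ with $w\ge1$, the uniform measure on the \emph{window} of size $w$. This is the set of $w$ consecutive integers of $J$ whose center is nearest to $g(u)$, the leftmost in case of a tie.
\end{enumerate}
Stop these $O(\log M)$ martingales when $q(u)\ge\hat q$, and let $N$ be the largest absolute value that any of them takes. Let $Y$ be the sum over $i=1,2$ of the martingale of the pair of Dirac masses at $g_i$ and $g$, taken over $I_i$. Let $\langle Y\rangle$ be the sum of the squares of its increments. With $\hat\tau=M^{1/8}R^{1/2}\hat q^{1/4}$, define
\[
\Theta=1+\frac{N^2}{\sqrt M\,\hat q}+\Big(\frac{|Y|}{\hat\tau}-\frac{\langle Y\rangle}{2\hat\tau^2}\Big)_+ .
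\]
This variable is $\mathcal F_t$-measurable.

Each stopped martingale has at most $2\hat q$ nonzero increments, bounded by $2$. By the maximal Azuma inequality, given $\mathcal F_s$, the second term of $\Theta$ exceeds $x$ with probability $O(\log M)\,e^{-x\sqrt M/16}$. Also, $\exp(\theta Y-\theta^2\langle Y\rangle/2)$ has conditional mean at most one for every real $\theta$, because $\cosh x\le e^{x^2/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{theta}
\E\big[e^{\Theta/2}\mid\mathcal F_s\big]\lesssim1 .
\end{equation}

We next assign a cost to the labels of the children, given the label of the parent. There are $O(1)$ choices of $J_1,J_2$. For the six numbers $a_1,b_1,a_2,b_2,\hat q_1,\hat q_2$ we make the respective predictions
\[
a,\quad \frac{a+b}2,\quad \frac{a+b}2,\quad b,\quad \frac{\hat qR_1}{2R},\quad \frac{\hat qR_2}{2R}.
\]
The \emph{offset} of each number is the signed number of steps, in its own grid, from the grid point nearest to its prediction. If $j_1,\dots,j_6$ are the offsets, put
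\[
\kappa=C_0+2\sum_{l=1}^6\log(1+|j_l|).
\]
Here $C_0\ge1$ is an absolute constant, so large that $\sum e^{-\kappa}\le1$ when the sum runs over all labels of the two children.

\begin{lemma}\label{union}
With probability at least $1-n^{-2}$, for every $f$,
\[
\sum\Theta\tau\lesssim K\sqrt M R_0+\sum\kappa\tau ,
\]
both sums being over the inner blocks of the tree of $f$.
\end{lemma}

\begin{proof}
A \emph{description} consists of a finite set $\mathcal A$ of nodes closed under taking ancestors, labels for these nodes and their children, and a set $\mathcal S\subseteq\mathcal A$ of nodes of one generation. Give it the weight $n^{-C_1}\prod_{I\in\mathcal A}(e^{-\kappa_I}/8)$, where $n^{C_1}$ bounds the number of root labels. The factor $1/8$ accounts for whether a node lies in $\mathcal S$ and whether each child lies in $\mathcal A$. By induction on the depth, the weights sum to at most one.

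For a fixed description, the blocks in $\mathcal S$ are disjoint and ordered in time. By \eqref{theta},
\[
\E\exp\Big(\frac12\sum_{I\in\mathcal S}\Theta_I\Big)\le e^{O(\#\mathcal S)}.
\]
Markov's inequality and a union bound show that, with probability at least $1-n^{-2}$, all descriptions satisfy
\begin{equation}\label{desc}
\sum_{I\in\mathcal S}\Theta_I\lesssim K+\sum_{I\in\mathcal A}\kappa_I .
\end{equation}

Now take any $f$. Let $\mathcal S_{k,j}$ be the set of its inner blocks of generation $k$ with $2^j\le\tau<2^{j+1}$. Let $\mathcal A_{k,j}$ consist of these blocks and their ancestors. If $I$ has generation $k_0$ and lies in $\mathcal A_{k,j}$, then $k\ge k_0$ and $2^j\le(2/3)^{(k-k_0)/4}\tau_I$. Therefore
\[
\sum_{(k,j):\,I\in\mathcal A_{k,j}}2^j\lesssim\tau_I .
\]
Multiply \eqref{desc} by $2^{j+1}$ and sum over the nonempty classes. The root lies in each of the sets $\mathcal A_{k,j}$ that occur, and has $\tau\le\sqrt MR_0$. This gives the result.
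\end{proof}

\subsection{Estimates for one block.}
The rest of the proof is deterministic. Consider an inner block of the tree of $f$. Since $Q\le\hat q\le2Q$, the stopping in the definition of $N$ has no effect, and $\tau\le\hat\tau\le2\tau$. Put
\[
X=2M^{1/4}\sqrt{\Theta Q}+4R,\qquad \omega=\rho+\sqrt{e\rho}+\sqrt\Theta\,\tau .
\]
By Lemma~\ref{tanaka}, for each measure $\mu$ in (a)--(c) and each initial segment $I'$ of $I_i$,
\begin{equation}\label{clock}
\Big|\sum_{u\in I'}\hat\mu_u(S_u)-\frac1R\#\{u\in I':S_u\in J\}\Big|\le X .
\end{equation}
In particular,
\begin{equation}\label{dD}
|d_i-D_i|\le2X,\qquad |D-d|\le2X .
\end{equation}
From \eqref{tau} we have $\tau^2=M^{1/4}R\sqrt Q$ and $\sqrt Q\le M^{1/4}\tau$. Hence
\begin{equation}\label{alg}
RX=2\sqrt\Theta\,\tau^2+4R^2,\qquad X\lesssim\sqrt{M\Theta}\,\tau+R,\qquad \e Q=(\a/\l)^{3/4}\rho\tau\le\rho\tau .
\end{equation}

\begin{lemma}\label{block}
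Every inner block satisfies $|G|\lesssim\Theta\tau+\omega$ and $\kappa\tau\lesssim\omega$.
\end{lemma}

\begin{proof}
We shall prove that
\begin{equation}\label{two}
\langle Y\rangle\lesssim\tau\omega,\qquad \kappa\lesssim1+\log(\l/\a)+\log\Theta+\log(\omega/\tau).
\end{equation}
This suffices. Indeed, by Lemma~\ref{tanaka} and the definition of $\Theta$,
\[
|G|\le|Y|+8R\le\Theta\hat\tau+\frac{\langle Y\rangle}{2\hat\tau}+8R\lesssim\Theta\tau+\omega .
\]
Moreover $\tau\log(\l/\a)\lesssim\rho$ by \eqref{tau}, while $\tau\log\Theta\lesssim\sqrt\Theta\,\tau$ and $\tau\log(\omega/\tau)\le\omega$.

\smallskip
\emph{Case 1: $X>d/10$.} Then $Q<10RX=20\sqrt\Theta\,\tau^2+40R^2$. If $Q>80R^2$, this gives $Q\lesssim\sqrt\Theta\,\tau^2$. Otherwise $Q\lesssim R\sqrt Q\le\tau^2$. In both cases $\langle Y\rangle\le4Q\lesssim\tau\omega$.

All offsets are $O(K/\e)$, so $\kappa\lesssim\log M$. On the other hand, $\a<20M^{1/4}\sqrt{\Theta\a}+40$. This gives $\a\lesssim\Theta\sqrt M$, that is, $M\lesssim\Theta\l/\a$. So \eqref{two} holds.

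\smallskip
\emph{Case 2: $X\le d/10$.} Then $\a\ge40$, so $R^2\le\tau^2$ and $RX\lesssim\sqrt\Theta\,\tau^2$. By \eqref{clock} and the choice of the cutting time,
\begin{equation}\label{half}
|d_i-d/2|,\ |D_i-d/2|\ \le\ 2X+\e d/2\ \le\ d/4 .
\end{equation}
Put $\Delta=|y_1-y_2|$. We first bound $\Delta$ by means of the excess.

The convex function $z\mapsto\|(1,z)\|$ has second derivative $\frac12|z|^{-1/2}(1+|z|^{3/2})^{-4/3}$. This is $\gtrsim(\a/\l)^{5/2}$ for $|z|\le4\l/\a$, and that interval contains $z_i=\l y_i/D_i$ for $i=1,2$. By strong convexity and \eqref{half},
\[
e\gtrsim\Big(\frac\a\l\Big)^{5/2}d\,(z_1-z_2)^2\gtrsim\Big(\frac\a\l\Big)^{5/2}\frac{\l^2}{d^3}\,(y_1D_2-y_2D_1)^2=\frac{(y_1D_2-y_2D_1)^2}{\rho\tau^2}.
\]
Since $|y_i|\le R$, \eqref{half} also gives $y_1D_2-y_2D_1=(y_1-y_2)d/2+O(RX+\e Q)$. With \eqref{alg} we obtain
\begin{equation}\label{area}
\Delta d+\e Q+RX\lesssim\tau\omega .
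\end{equation}

Next we compare the chords. On $I_1$,
\[
g(u)=f(s)+y\,\frac{q(u)}Q+O(\e R),\qquad g_1(u)=f(s)+y_1\frac{q_1(u)}{Q_1}+O(\e R).
\]
By \eqref{clock} for the measure (a), and by \eqref{half},
\[
\frac{q_1(u)}{Q_1}=\frac{2q(u)}{Q}+O\Big(\frac Xd+\e\Big).
\]
The same computation applies on $I_2$, with the clocks counted backwards from $t$. Hence $|g-g_i|\le H$ on $I_i$, where
\[
H=C(\Delta+\e R+RX/d)
\]
and $C\ge1$ is absolute.

The increments of $Y$ are thus at most $\min(2,H)$ in absolute value. They vanish unless $S_u\in J$ and $|S_u-g(u)|<H+1$. Take the smallest window size $w\ge2H+4$, or $w=R$ if there is none. Then $w\lesssim H+1$, and the window contains all these positions. By \eqref{clock}, the walk is in the window at most $w(d+2X)$ times during $I$. Therefore, by \eqref{area},
\[
\langle Y\rangle\lesssim\min(1,H^2)(H+1)\,d\lesssim Hd\lesssim\tau\omega .
\]

It remains to bound the offsets. The grids of $J_1,J_2$ have mesh at least $\e R/8$, and $f(r)$ is at distance $\Delta/2$ from $(f(s)+f(t))/2$. So the four level offsets are $O(1+\Delta/(\e R))$. By \eqref{half}, the two clock offsets are $O(1+X/(\e d))$. Finally,
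\[
\frac\Delta{\e R}\lesssim\frac{\tau\omega}{\e Q}=\frac\omega\tau\sqrt{\frac\l\a},\qquad
\frac X{\e d}=2\sqrt{\frac{\Theta\l}\a}+\frac{4\sqrt M}\a\lesssim\frac{\Theta\l}\a .
\]
This proves \eqref{two}.
\end{proof}

\subsection{End of the proof.}
We work on the event of Lemma~\ref{union}, and prove that $Z(f)\lesssim\l R_0$. This is clear if the root is a leaf. Otherwise define the following finite sums over the inner blocks:
\[
P=\sum\rho,\qquad E=\sum e,\qquad T=\sum\Theta\tau,\qquad \Omega=\sum\omega,\qquad \Gamma=\sum|G| .
\]
Put $W=\l R_0+T+\Omega$. Lemmas~\ref{union} and \ref{block} and the Cauchy--Schwarz inequality give
\begin{equation}\label{sums}
T\lesssim\frac{\l R_0}\beta+\Omega,\qquad \Gamma\lesssim W,\qquad \Omega\le P+\sqrt{EP}+\sqrt{TP}.
\end{equation}
At the root, $d\le\l R_0$, and \eqref{alg} gives $X\lesssim\sqrt{T\l R_0}+R_0$. By \eqref{dD}, the score of the root is $O(W)$. Scores are nonnegative, and splitting a block changes their sum by $G$. Hence
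\begin{equation}\label{scores}
\text{the scores of any family of disjoint blocks of the tree sum to }O(W).
\end{equation}

For every inner block,
\[
e\le\|(D_1,\l y_1)\|+\|(D_2,\l y_2)\|-\|(D,\l y)\|+|G| .
\]
Summing, and using \eqref{scores} and $V\le R_0$, we get
\[
E\le\Gamma+\sum_{\text{leaves}}(D+\l|y|)\lesssim W .
\]

Now sum \eqref{size} over the inner blocks other than the root. The terms $R/4$ contribute at most half of $\sum R$, and can be absorbed. We have $d_i\le D_i+2X$ and $X\lesssim\sqrt M\,\omega$. There are $O(K)$ generations. In each of them the variations $V_I$ sum to at most $V$, and the scores sum to $O(W)$. After multiplying by $\sqrt M=\l/M$, we find
\[
P\lesssim\frac{\l R_0}M+\frac KM(\l V+W)+\frac\Omega{\sqrt M}\lesssim\frac W{\sqrt\beta}.
\]

Inserting the bounds for $E$ and $P$ in \eqref{sums} gives $T+\Omega\lesssim\beta^{-1/4}W$. We fix $\beta$ so large that $T+\Omega\le W/2$. Then $W\le2\l R_0$. The number of leaves is at most $2P$, so \eqref{leaf} and \eqref{scores} give
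\[
Z(f)\lesssim W+P\lesssim\l R_0 .
\]
This proves \eqref{goal} and the theorem. \qed

\section{Proof of Theorem~\ref{t2}.}\label{s3}

\subsection{The upper bound.}
Along a monotone subsequence, the variation is at most $2\max_{u<n}|S_u|$, whose mean is $O(\sqrt n)$. Theorem~\ref{t1} and the trivial bound $L_n\le n$ give $\E L_n\le C\sqrt n(\log n)^{3/2}$. Markov's inequality gives the upper estimate in probability.

\subsection{The branching structure.}
We use the classical representation of upcrossings as a branching process; see Harris \cite{Ha}. For $x\ge0$ and $k\ge1$, call the $k$-th step from $x$ to $x+1$ the \emph{individual} $(x,k)$. Its children are the steps from $x+1$ to $x+2$ made before the next return to $x$.

The number $\zeta_{x,k}$ of these children is the number of upward steps from $x+1$ between the $(k-1)$-st and $k$-th downward steps from $x+1$. The $\zeta_{x,k}$ are therefore independent, with $\P(\zeta_{x,k}=j)=2^{-j-1}$ for $j\ge0$. They have mean $1$ and variance $2$. Put $F_x(h)=\sum_{k\le h}\zeta_{x,k}$.

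A sequence of nonnegative integers $h_0,\dots,h_N$ is a \emph{path} if $h_{x+1}\ge F_x(h_x)$ for all $x<N$. It \emph{collects} the individuals $(x+1,k)$ with $F_x(h_x)<k\le h_{x+1}$.

If $(x',k')$ is collected and $x<x'$, its ancestor in generation $x$ has index larger than $h_x$. So $(x',k')$ occurs after all the individuals collected in generation $x$. The starting points of the collected steps thus form a weakly increasing subsequence of $S$. If $h_N=0$, the same argument applies to the individual $(N,1)$. In that case all collected steps occur before the hitting time $T_{N+1}$ of $N+1$.

A \emph{line of slope} $\a\in\{0,1,2,\dots\}$ is a sequence with $h_{x+1}=F_x(h_x)+\a$. The next lemma says that a line can be bent at a profit, with probability bounded below.

\begin{lemma}\label{bend}
There are constants $p,c_0>0$ and nonnegative integers $\a^+,\a^-$, depending only on $\a$, with
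\begin{equation}\label{profit}
\tfrac12\big((\a^+)^{2/3}+(\a^-)^{2/3}\big)\ge\a^{2/3}+c_0
\end{equation}
and with the following property. Fix any $\ell\ge1$, any generation and any starting value. Consider the sequence that has slope $\a^+$ for $\ell$ generations and then slope $\a^-$ for $\ell$ generations. With probability at least $p$, it ends no higher than the line of slope $\a$ with the same start.
\end{lemma}

\begin{proof}
Let $U_j$ be the bent sequence minus the line after $j$ generations. Let $\a_0$ be a large constant, chosen below.

For $\a<\a_0$, take $\a^+=\a+1$ and $\a^-=\a$. Then $U_\ell\ge0$ has mean $\ell$, so $\P(U_\ell\le2\ell)\ge1/2$. After that, $U$ is a critical geometric branching process. The progeny of one individual dies out within $\ell$ generations with probability $\ell/(\ell+1)$. Hence $\P(U_{2\ell}=0)\ge e^{-2}/2$. Inequality \eqref{profit} holds with a constant depending on $\a_0$.

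For $\a\ge\a_0$, take $\a^+=\a+m$ and $\a^-=\a-m+\gamma$, with integers $1\le m\le\a/2$ and $0\le\gamma\le m$ to be chosen. Then $Y_j=U_j-\E U_j$ is a martingale, $0\le\E U_j\le m\ell$, and $\E U_{2\ell}=\gamma\ell$. Given the past, $Y_{j+1}-Y_j$ is, up to sign, a sum of $|U_j|$ independent copies of $\zeta-1$. Its conditional variance is $2|U_j|$, and its conditional fourth moment is $O(U_j^2)$. In particular,
\[
\E Y_{2\ell}^2\ge2\sum_{j\le\ell}mj\ge m\ell^2 .
\]
Also $\|Y_{2\ell}\|_2^2\le4\ell(m\ell+\|Y_{2\ell}\|_2)$, which gives $\|U_j\|_2\lesssim m\ell$ for all $j\le 2\ell$. By Burkholder's inequality,
\[
\|Y_{2\ell}\|_4^2\lesssim\sum_{j<2\ell}\|U_j\|_2\lesssim m\ell^2 .
\]
H\"older's inequality now gives $\E\max(-Y_{2\ell},0)=\frac12\E|Y_{2\ell}|\gtrsim\ell\sqrt m$. By the Paley--Zygmund inequality, there are absolute constants $c_1,p_1\in(0,1)$ with
\[
\P(Y_{2\ell}\le-c_1\ell\sqrt m)\ge p_1 .
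\]
We take $\gamma=\lfloor c_1\sqrt m\rfloor$, so that $\P(U_{2\ell}\le0)\ge p_1$.

Finally, take $m=\lfloor\theta\a^{2/3}\rfloor$ with $\theta\in(0,1/2)$. If $\a_0$ is large in terms of $\theta$, then $m\ge1$ and $\gamma\ge c_1\sqrt\theta\,\a^{1/3}/4$. Taylor's formula gives
\[
(\a^+)^{2/3}+(\a^-)^{2/3}-2\a^{2/3}\ge\tfrac23\gamma\a^{-1/3}-Cm^2\a^{-4/3}\ge\tfrac16c_1\sqrt\theta-C\theta^2 .
\]
The right-hand side is positive for small $\theta$. We fix such a $\theta$, and then $\a_0$.
\end{proof}

\subsection{The lower bound.}
Fix an integer $b\ge4/p^2$.

\begin{proposition}\label{low}
There is $c>0$ such that, for all large $N$ of the form $(2b)^k$, with probability at least $1-e^{-c\sqrt N}$, the walk has a weakly increasing subsequence of length at least $cN(\log N)^{3/2}$ before time $T_{N+1}$.
\end{proposition}

\begin{proof}
We construct paths $h^{(0)},\dots,h^{(k)}$, all vanishing at $0$ and at $N$. For $h^{(j)}$, the generations are divided into $(2b)^j$ equal segments. On each segment the path is a line, apart from a possible upward jump at the last generation. We start with $h^{(0)}=0$, of slope $0$.

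To pass from $h^{(j)}$ to $h^{(j+1)}$, divide every segment into $b$ equal cells. There are $m_j=b(2b)^j$ cells. In a cell of slope $\a$, try the bent sequence of Lemma~\ref{bend}, started from the value of $h^{(j)}$ at the beginning of the cell. Call the cell a \emph{success} if this sequence ends no higher than the line of slope $\a$. In that case use the bent sequence, and raise its last value to that of $h^{(j)}$. Otherwise keep $h^{(j)}$ in the cell. The result is a path of the required form.

We claim that, except with probability $e^{-p^2m_j/4}$, at least $pm_j/2$ of the $m_j$ cells are successes. Prescribe arbitrarily which cells of the earlier stages are to be bent. There are at most $2^{m_0+\dots+m_{j-1}}\le2^{m_j/b}$ prescriptions.

Each prescription defines a sequence by the rule above, the last value in a bent cell being reset whether or not this raises it. Its slopes are deterministic, and its value at $x$ depends only on the variables $\zeta$ of generations before $x$. For this sequence, each of the $m_j$ cells is a success with conditional probability at least $p$, given the earlier generations. By Hoeffding's inequality for martingales, there are fewer than $pm_j/2$ successes with probability at most $e^{-p^2m_j/2}$. One of the prescriptions yields $h^{(j)}$, so a union bound proves the claim.

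Hence, with probability at least $1-e^{-c\sqrt N}$, the bound on the number of successes holds for all $k/2\le j<k$. Consider the average over $x<N$ of the power $2/3$ of the slope. By \eqref{profit}, this average never decreases, and it increases by at least $c_0p/2$ at each of these stages. For $h^{(k)}$ it is therefore $\gtrsim k$.

By Jensen's inequality, the average slope of $h^{(k)}$ is $\gtrsim k^{3/2}$. So this path collects $\gtrsim Nk^{3/2}$ individuals, and $k$ is a constant multiple of $\log N$.
\end{proof}

To finish the proof of Theorem~\ref{t2}, let $N$ be the least power of $2b$ exceeding $C_2\eta\sqrt n$. If the constant $C_2$ is large, then $cN(\log N)^{3/2}\ge\eta\sqrt n(\log n)^{3/2}$ for all large $n$. By the reflection principle, $\P(T_{N+1}>n)\lesssim N/\sqrt n\lesssim\eta$. Proposition~\ref{low} gives the lower estimate in probability. A small fixed $\eta$ then gives the lower bound for $\E L_n$. \qed

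\section{Proofs of Theorems~\ref{t3} and \ref{t4} and Corollary~\ref{c1}.}\label{s4}

\subsection{Proof of Theorem~\ref{t3}.}
Let $m=\lfloor n/v\rfloor\ge2$ and $\Lambda=(\log m)^{3/2}$. Divide time into intervals of length $m^2\le n$. The number of intervals needed to cover $\{0,\dots,n-1\}$ is of order $v/m$, and so is the number $k\ge1$ of intervals contained in this set.

For the upper bound, let $\Xi_j$ be the maximum of $\#A-C\Lambda\V(S|_A)$ over subsets $A$ of the $j$-th interval. If $C$ is large, Theorem~\ref{t1} gives $\E\Xi_j\lesssim\Lambda m$. Since $L_n(v)\le C\Lambda v+\sum_j\Xi_j$, we get $\E L_n(v)\lesssim\Lambda v$.

For the lower bound, choose a longest weakly increasing subsequence in each of the $k$ intervals. Let $A$ be the union of their sets of times. By Theorem~\ref{t2}, each has length $\gtrsim\Lambda m$ with probability at least $1/2$. So $\#A\gtrsim\Lambda v$ with probability at least $1/3$.

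The variation $\V(S|_A)$ is at most three times the sum of the oscillations of $S$ on the closed intervals. Its mean is thus $O(km)=O(v)$. With probability at least $1/6$ we therefore have both $\#A\gtrsim\Lambda v$ and $\V(S|_A)\lesssim v$. Such a set splits into $O(1)$ consecutive pieces of variation at most $v$, so $L_n(v)\gtrsim\Lambda v$. \qed

\subsection{A weighted form of Theorem~\ref{t1}.}

\begin{lemma}\label{weights}
Let $S$ be adapted to a filtration $(\mathcal G_u)$. Let $w_u\ge0$ be $\mathcal G_{u+1}$-measurable, with $\E[e^{cw_u}\mid\mathcal G_u]\le2$ for some $c>0$. With probability $1-O(n^{-2})$, for all $U\subseteq\{0,\dots,n-1\}$ and all real $(x_u)_{u\in U}$ with $|x_u-S_u|\le1$,
\[
\sum_{u\in U}w_u\le C\Big((\log n)^{3/2}\,\V(x|_U)+(\log n)^{3/4}\sqrt n\Big),
\]
where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
Define an integer-valued step function $f$ by running through $U$. Start from the integer nearest to the first $x_u$. Whenever $|x_u-f|\ge2$, reset $f$ to the integer nearest to $x_u$. The variation $m$ of $f$ is at most $2\V(x|_U)$, and $|S_u-f(u)|\le2$ on $U$.

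Write $f=l_i$ on $[u_i,u_{i+1})$ for $0\le i\le m$, where $|l_{i+1}-l_i|=1$, $u_0=0$ and $u_{m+1}=n$. Empty intervals are allowed.

A \emph{schedule} consists of such levels $l_0,\dots,l_m$, with $|l_0|\le n+2$, and integers $k_0,\dots,k_m\ge0$. It selects the first $k_0$ times $u$ with $|S_u-l_0|\le2$, then the next $k_1$ times with $|S_u-l_1|\le2$, and so on. Choose the $k_i$ successively, so that step $i$ selects all eligible times before $u_{i+1}$. The selected set then contains $U$.

On the selected set, $S$ is within $2$ of an integer-valued function with variation at most $m$. Apply Theorem~\ref{t1} to the visits to each of five translates of that function. On the event of that theorem, both $m$ and $\sum k_i$ are at most
\[
z=\big\lceil C'\big((\log n)^{3/2}m+(\log n)^{3/4}\sqrt n\big)\big\rceil .
\]

For each integer $z\ge\sqrt n$, there are $e^{O(z)}$ schedules with $m\le z$ and $\sum k_i\le z$. For a fixed schedule the selected times are stopping times, so the selected weights satisfy $\E\exp(c\sum w_u)\le2^z$. Except with probability $e^{-z}$, all these schedules therefore have $\sum w_u\le C''z$. Summing over $z$ completes the proof.
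\end{proof}

For $\e>0$, let $\sigma_0=0$, and let $\sigma_{u+1}$ be the first time after $\sigma_u$ at which $|B-B(\sigma_u)|=\e$. Then $S_u=B(\sigma_u)/\e$ is a simple random walk. The variables $(\sigma_{u+1}-\sigma_u)/\e^2$ are i.i.d., have mean one and an exponential moment, and are independent of $S$. Let $\mathcal G_u$ be the Brownian past at time $\sigma_u$.

\subsection{Proof of Theorem~\ref{t4}.}
Take $\e=\sqrt\d$, $n=\lceil2/\d\rceil$ and $w_u=2+(\sigma_{u+1}-\sigma_u)/\d$. We have $\sigma_n>1$ with probability $1-O(\d)$.

Given $A\subseteq[0,1]$, let $U$ be the set of $u$ for which $[\sigma_u,\sigma_{u+1})$ contains a point $t_u$ of $A$. Put $x_u=B(t_u)/\e$. Then $N_\d(A)\le\sum_{u\in U}w_u$. By Lemma~\ref{weights}, with probability $1-O(\d)$, all $A$ satisfy
\[
\psi(\d)N_\d(A)\le C\,\V(B|_A)+C\big(\log(1/\d)\big)^{-3/4}.
\]
The Borel--Cantelli lemma along $\d=4^{-j}$ gives (1), since intermediate values of $\d$ change the left-hand side by a bounded factor. The upper bound in (2) also follows, because a monotone restriction has variation at most $2\max_{[0,1]}|B|$.

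For the lower bound, take $n=\lfloor1/(2\d)\rfloor$, so that $\sigma_n\le1$ with probability tending to one. Choose a longest weakly increasing subsequence of $S_0,\dots,S_{n-1}$ as a function of $S$. Then $B$ is nondecreasing along the corresponding times $\sigma_u$.

By independence, with probability tending to one, a fixed positive proportion of these indices satisfy $\sigma_{u+1}-\sigma_u\ge\d$. Their times $\sigma_u$ lie in distinct intervals $[j\d,(j+1)\d)$. So $N_\d^*\ge cL_n$ with probability tending to one, and Theorem~\ref{t2} applies. \qed

\subsection{Proof of Corollary~\ref{c1}.}
We use the Skorokhod embedding \cite{Du}. We may write $X_k=B(t_k)$, where $0=t_0\le t_1\le\cdots$ are stopping times, $t_k/k$ converges almost surely to the variance of the steps, and $X_{k+1}-X_k$ is independent of the Brownian past at $t_k$.

Choose $\e$ so that $p_0=\P(|X_1|\ge2\e)>0$. Let $w_u$ be the number of $k$ with $t_k\in[\sigma_u,\sigma_{u+1})$. If $t_k$ lies in this interval and $|X_{k+1}-X_k|\ge2\e$, then $t_{k+1}$ does not. Hence $\P(w_u>j\mid\mathcal G_u)\le(1-p_0)^j$, and Lemma~\ref{weights} applies.

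For a suitable integer $C_3$, we have $t_n<\sigma_{C_3n}$ with probability tending to one. Given $A$, let $U$ be the set of $u$ such that $t_k\in[\sigma_u,\sigma_{u+1})$ for some $k\in A$. Put $x_u=X_k/\e$ for one such $k$. Then $\#A\le\sum_{u\in U}w_u$ and $\V(x|_U)\le\V(X|_A)/\e$. The lemma, with $C_3n$ in place of $n$, gives the first assertion. The second follows because $\max_{k<n}|X_k|=O(\sqrt n)$ in probability. \qed

\end{document}
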